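# Degree sorting and spectral zones of a decayed quenched random network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$-vertex Erdős–Rényi (ER) graphs with quenched degrees and a chemical potential $\mu$ for triangles. For bond probability $p=1/k$, with integer $k\ge4$, and $\mu N\to\infty$, we prove that the network decays into exactly $k$ almost complete subgraphs. We find a further sharp threshold, $\mu_*=\ln N/(Np)$, inside the decayed phase. Below $\mu_*$ the central zone of the adjacency spectrum is a semicircle of explicit width. Above $\mu_*$, including the ground state, the cliques are sorted by vertex degree and their sizes are given by Gaussian quantiles. Between $\mu_*$ and $\mu=o((N\ln N)^{-1/2})$ we also obtain the positions of the $k$ tunnelled eigenvalues and the limiting density of the central zone. This density lives on the scale $N^{1/4}$ and has a logarithmic peak, an analytic counterpart of the triangle-like shape seen in simulations.

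---

Random graphs with hard local constraints and a reward for small subgraphs are among the simplest models in which a homogeneous network breaks up spontaneously. Without constraints, rewarding triangles produces one dense cluster [1]. Avetisov *et al.* [2] found numerically that an ER network with frozen degrees behaves differently. Above a critical chemical potential it decays into $[p^{-1}]$ almost complete subgraphs (cliques) of about $Np$ vertices each. Every clique sends one adjacency eigenvalue into a second spectral zone, and the central zone acquires a triangle-like shape.

Later work has mostly concerned regular graphs. Kochergin *et al.* [3] estimated the transition point and related the triangular shape to topologically equivalent nodes. Akara-pipattana, Nechaev and Srinivasan [4] studied the inter-cluster subgraph of long-lived states. Rigorously, van der Hoorn, Lippner and Mossel [5] proved that sparse regular graphs with many triangles contain near-cliques, and Chen *et al.* [6] determined the regular ground states for most orders and degrees. For general dense degree sequences, Dhara and Sen [7] proved a large deviation principle at order $N^2$. That order does not see the $\sqrt N$ fluctuations of ER degrees. A tendency of triangles to join vertices of similar degree was observed numerically in [8]. To our knowledge, the composition of the cliques, their size corrections and the two spectral zones have not been derived.

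Here we derive them for the ensemble of [2] with integer $1/p\ge4$. We show that (i) the decayed phase contains a second threshold $\mu_*$, (ii) above it the cliques are ordered by degree, and (iii) the central zone changes there from a semicircle to a law with a logarithmic peak.

The mechanism is as follows. A vertex whose degree does not match the size of its clique must carry defects, either missing inner edges or extra outer ones. Quenched degrees force about $\sqrt N$ defects per vertex, while thermal excitation creates about $Ne^{-\mu Np/2}$. These numbers cross at $\mu_*$. Beyond it the network minimizes the total mismatch by sorting its vertices. Vertices near the median degree of their clique then have very few defects, and they produce the peak.

---

The model is defined as follows. Fix an integer $k\ge4$ and put $p=1/k$. The degrees $d_1,\dots,d_N$ are taken from one ER sample and frozen. A simple graph with these degrees, adjacency matrix $A$ and $n_\triangle$ triangles has probability proportional to $e^{\mu n_\triangle}$. Thus $\mu>0$ favours triangles, as in the Metropolis rule of [2]. The value $\mu=\infty$ means the uniform measure on ground states. Write

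$$D=Np,\quad \sigma=\sqrt{Np(1-p)},\quad R=\sqrt{N\ln N},\quad K=\mu D,\quad \xi_i=\frac{d_i+1-D}{\sigma}.$$

Let $\gamma$ be the standard Gaussian law and $\varphi$ its density. We use only that

$$\max_i|\sigma\xi_i|\le2R,\qquad \text{the empirical law of the }\xi_i\text{ tends to }\gamma,\qquad N^{-1}\sum_i\xi_i^2\to1. \tag{1}$$

For ER degrees these hold in probability, by Hoeffding's inequality, the central limit theorem for pairs of degrees, and bounded fourth moments. We may therefore treat the degrees as deterministic and satisfying (1). Constants depend only on $k$, and "w.h.p." means with probability tending to one.

Let $\tau_a$ and $s_a$ be the Gaussian quantiles of levels $a/k$ and $(2a-1)/(2k)$. They cut the line into $2k$ cells $I_a^-=(\tau_{a-1},s_a)$ and $I_a^+=(s_a,\tau_a)$, indexed by $\alpha=(a,\pm)$. On $I_a^\pm$ put $y(\xi)=|\xi-s_a|$, and let

$$Y_a^\pm=\int_{I_a^\pm}y\,d\gamma,\qquad Y=\sum_\alpha Y_\alpha .$$

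Define $t_a>0$ by $t_a\sum_{b\ne a}t_b=Y_a^+$; Lemma 1 shows that this is possible. Finally, let $\kappa$ be the $2k\times2k$ matrix whose only nonzero entries are

$$\kappa_{(a,-),(a,-)}=\frac1{Y_a^-},\qquad \kappa_{(a,+),(b,+)}=\frac{t_at_b}{Y_a^+Y_b^+}\quad(a\ne b).$$

---

We now state the results. Note that $K-\ln N=Np\,(\mu-\mu_*)$.

**Theorem 1 (decay and sorting).** Let $K\to\infty$, allowing $\mu=\infty$. W.h.p. the vertices split into classes $C_1,\dots,C_k$ of sizes $(1+o(1))D$, and the graph differs in $o(N^2)$ pairs from the union of the complete graphs on these classes. Exactly $k$ eigenvalues of $A$ equal $(1+o(1))D$, and the rest are $o(N)$.

If $K-\ln N\to+\infty$, then w.h.p.

$$|C_a|=D+(s_a+o(1))\sigma,$$

and all but $o(N)$ vertices of $C_a$ satisfy $\tau_{a-1}<\xi_i<\tau_a$. The ground state has

$$n_\triangle=\frac13\sum_i\binom{d_i}2-\Big(\frac Y4+o(1)\Big)ND\sigma. \tag{2}$$

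**Theorem 2 (the two zones).** Let $K\to\infty$ and $\mu R\to0$. Convergence below is in probability.

(a) *Hot regime,* $K-\ln N\to-\infty$. Put $u_0=\sqrt{k-1}\,De^{-K/2}$. The empirical spectral distribution of $A/\sqrt{2u_0}$ tends to the semicircle law on $[-2,2]$. The largest eigenvalue is $D+o(u_0)$, and the next $k-1$ are $D-\big(\frac k{k-1}+o(1)\big)u_0$.

(b) *Cold regime,* $K-\ln N\to+\infty$. The $k$ largest eigenvalues are $D+(\chi_a+o(1))\sigma$, where the $\chi_a$ are the eigenvalues of the matrix

$$\Omega_{aa}=s_a-kY_a^-,\qquad \Omega_{ab}=k\,t_at_b\quad(a\ne b).$$

The empirical spectral distribution of $A/\sqrt\sigma$ tends to the law $\rho$ with Stieltjes transform

$$\mathcal G(z)=\sum_\alpha\int_{I_\alpha}\frac{d\gamma}{z-yh_\alpha},\qquad h_\alpha=\sum_\beta\kappa_{\alpha\beta}\int_{I_\beta}\frac{y\,d\gamma}{z-yh_\beta}. \tag{3}$$

For $\operatorname{Im}z>0$ this system has a unique solution with all $\operatorname{Im}h_\alpha<0$. Near zero, $\rho$ has a density satisfying

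$$\rho(\lambda)\sim\frac1\pi\sum_{a=1}^k\varphi(s_a)\left(\sqrt{2kY_a^-}+\frac{Y_a^+}{t_a}\sqrt{\frac{2k}{k-1}}\right)\ln\frac1{|\lambda|},\qquad\lambda\to0. \tag{4}$$

---

The proofs describe the network by its deviation from a union of cliques. Let $\mathcal C=(C_1,\dots,C_k)$ be a partition, numbered by increasing size $n_a=D+\nu_a$. A *hole* is a missing edge inside a class, and a *link* is an edge between classes. Both are called *defects*.

Write $A=A_0+F$, where $A_0$ is the adjacency matrix of the disjoint complete graphs. Then $F$ is $-1$ on the $m_-$ holes and $+1$ on the $m_+$ links. We also regard $F$ as a set of $m=m_++m_-$ pairs.

Let vertex $i\in C_a$ have $w_i$ holes and $u_{ib}$ links to $C_b$. Put $u_i=\sum_bu_{ib}$ and $f_i=u_i+w_i$. The degree constraint reads

$$u_i-w_i=\delta_i:=\sigma\xi_i-\nu_a,\qquad\text{so}\qquad \Phi(\mathcal C):=\sum_i|\delta_i|\le2m .$$

If $\nu_a>0$, summing over $C_a$ gives $D\nu_a\le\Phi+\sigma\sum_i|\xi_i|$. Since $\sum_a\nu_a=0$, we obtain

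$$\nu:=\max_a|\nu_a|=O(\Phi/N+\sqrt N),\qquad 2(m_+-m_-)=\sigma\sum_i\xi_i-\sum_a\nu_a^2. \tag{5}$$

Links need partners in other classes, so we first check that no class demands half of all link ends.

**Lemma 1.** If $0<U_a<\frac12\sum_bU_b$ for all $a$, then $t_a\sum_{b\ne a}t_b=U_a$ has a unique positive solution, continuous in $U$. The numbers $U_a=Y_a^+$ satisfy this condition.

*Proof.* With $t_a=e^{x_a}$, these are the stationarity equations of $\sum_{a<b}e^{x_a+x_b}-\sum_aU_ax_a$, whose Hessian is positive definite. Consider a direction $x\ne0$ with all $x_a+x_b\le0$. At most one coordinate is positive, and if $x_a>0$ then all others are at most $-x_a$. Hence $\sum_aU_ax_a<0$. The function therefore grows along every ray and has a unique minimum. Continuity follows from the implicit function theorem.

Let $x(\cdot)$ be the Gaussian quantile function and $\eta=1/(2k)$. Then

$$Y_a^+=\int_0^\eta(\eta-v)\,x'\big((2a-1)\eta+v\big)\,dv=\varphi(s_a)-\varphi(\tau_a)-\eta s_a .$$

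The derivative $x'(v)$ is at least $\sqrt{2\pi}$ and increases with $|v-\frac12|$. So $Y_k^+$ is the largest of these numbers, and for $k\ge5$

$$\sum_{a<k}Y_a^+\ge\sqrt{2\pi}\,\frac{k-1}{4k}\,\eta>0.5\,\eta .$$

The ratio $Y_k^+/\eta$ is the Gaussian mean excess over $s_k$. It decreases with $k$ by log-concavity, and it is below $0.48$ at $k=5$. For $k=4$, normal tables give $Y^+\approx(0.032,\,0.020,\,0.022,\,0.062)$, which also satisfies the condition. ∎

Let $\mathcal C^*$ minimize $\Phi$, with minimum $\Phi^*$ and mismatches $\delta_i^*$.

**Lemma 2.** We have $\Phi^*=(Y+o(1))N\sigma$. If $\Phi(\mathcal C)\le\Phi^*+o(N^{3/2})$, then $\nu_a=(s_a+o(1))\sigma$, and all but $o(N)$ vertices of $C_a$ have $\tau_{a-1}<\xi_i<\tau_a$.

*Proof.* Since $\sum_as_a=0$, we can cut the degree-ordered vertices into blocks of sizes $D+\sigma s_a+O(1)$. This gives $\Phi^*\le(Y+o(1))N\sigma$.

For a nearly optimal $\mathcal C$, use (5) to pass to a subsequence on which $\nu_a/\sigma\to r_a$. We may also assume that the empirical measures of the $\xi_i$ in $C_a$, normalized by $N$, tend to measures $\pi_a$ of mass $1/k$ with sum $\gamma$. Then

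$$\frac{\Phi}{N\sigma}\to\sum_a\int|\xi-r_a|\,d\pi_a=\int c(x)\,dx,$$

where $c(x)$ is the mass of the pairs $(\xi,r_a)$ separated by $x$. Clearly

$$c(x)\ge\big|\gamma(-\infty,x]-\#\{a:r_a\le x\}/k\big|,$$

with equality when each $\pi_a$ is the restriction of $\gamma$ to $(\tau_{a-1},\tau_a)$. The limit is thus at least $\sum_a\int_{\tau_{a-1}}^{\tau_a}|\xi-r_a|\,d\gamma\ge Y$.

Equality forces $r_a=s_a$, the unique median of its interval. It also forces equality in the bound on $c(x)$ for almost every $x$. That bound vanishes as $x\to\tau_a$, so no mass is separated by $\tau_a$. Hence each $\pi_a$ is the stated restriction. ∎

Next we express the energy through the defects. Put

$$\hat m=m+N^{3/2},\qquad L=\hat m/N+R,\qquad T_0=k\binom D3+\frac{D\sigma}4\sum_i\xi_i,\qquad S=\{i:f_i>D/8\}.$$

**Lemma 3.** For every partition,

$$n_\triangle\ge T_0-\tfrac D2m-O\big(\hat m(L+\max_i f_i)\big). \tag{6}$$

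If the partition minimizes $m$ for the given graph, then

$$n_\triangle\le T_0-\tfrac14\sum_{i\notin S}f_i(D-4f_i)+O(\hat mL). \tag{7}$$

*Proof.* Expanding $\frac16\operatorname{tr}(A_0+F)^3$ gives the identity

$$n_\triangle=\sum_a\binom{n_a}3-\sum_a\sum_{\text{holes in }C_a}(n_a-2)+\sum_i\Big[\binom{w_i}2+\sum_b\binom{u_{ib}}2\Big]+\tfrac16\operatorname{tr}F^3 .$$

By (5), $\nu=O(\hat m/N)$ and

$$n_\triangle=T_0-\tfrac D4\sum_if_i+\tfrac12\sum_i\Big(w_i^2+\sum_bu_{ib}^2\Big)+\tfrac16\operatorname{tr}F^3+O(\hat m^2/N).$$

Since $|\operatorname{tr}F^3|\le\sum_if_i^2$, this proves (6).

For (7), note that $|S|=O(m/N)$. The defect graph has at most $\frac12\sum_{i\notin S}f_i^2+|S|^3$ triangles, and $|S|^3=O(m^2/N)$. A vertex outside $S$ therefore contributes at most $-\frac D4f_i+f_i^2$.

Now let $i\in S\cap C_a$. Moving $i$ to $C_b$ changes $m$ by $(n_a-1-2w_i)+(n_b-2u_{ib})$, which is nonnegative by minimality. Thus $w_i+u_{ib}\le D+\nu$, and

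$$w_i^2+\sum_bu_{ib}^2\le\max(u_i,w_i)\,(D+\nu)=\tfrac12(f_i+|\delta_i|)(D+\nu).$$

As $|\delta_i|=O(L)$, the vertices of $S$ contribute at most $O(mL)$ in total. ∎

A lower bound on the partition function requires many good graphs with exactly the prescribed degrees. We use two sets of parameters:

$$\text{hot: }\ \theta=e^{-K/2},\ \bar u=\lceil u_0\rceil;\qquad\qquad\text{cold: }\ \theta=N^{-1/2},\ \bar u=0 .$$

The cold parameters do not depend on $\mu$. In both cases put $M=\theta N^2$, so that $N^{3/2}\le M=o(N^2)$.

On $\mathcal C^*$ choose the targets $u_i^*=\bar u+(\delta_i^*)_+$ and $w_i^*=\bar u+(-\delta_i^*)_+$. In each class where $\sum w_i^*$ is odd, add one to both targets at one vertex. Then $\sum_iu_i^*$ is also even, because $\sum_i\delta_i^*=\sum_id_i-\sum_an_a(n_a-1)$ is even.

Let $U_a$ and $W_a$ be the class sums of $u_i^*$ and $w_i^*$. In the hot case both are $(1+o(1))D\bar u$. In the cold case Lemma 2 gives $(Y_a^++o(1))N\sigma$ and $(Y_a^-+o(1))N\sigma$. In both cases $U_a$, $W_a$ and $\frac12\sum_bU_b-U_a$ are positive and of order $M$.

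Let $\tilde t_a$ solve the system of Lemma 1 for these $U_a$. Define $Q$ to be the law of independent defects with probabilities

$$q_{ij}=\frac{w_i^*w_j^*}{W_a}\quad(i,j\in C_a^*),\qquad q_{ij}=\frac{u_i^*u_j^*\,\tilde t_a\tilde t_b}{U_aU_b}\quad(i\in C_a^*,\ j\in C_b^*,\ a\ne b).$$

Sums of the $q_{ij}$ run over unordered pairs. By (1), $\max q\to0$, $\sum q=O(M)$ and $\sum q^2=O(\theta M)$. Also $\mathbb E_Qu_i=u_i^*$ and $\mathbb E_Qw_i=w_i^*-w_i^{*2}/W_a$.

**Lemma 4.** At least $\exp\big(\sum q\ln(e/q)-o(M)\big)$ graphs have defect degrees exactly $u_i^*,w_i^*$ relative to $\mathcal C^*$, and hence have degrees $d_i$.

*Proof.* Under $Q$, the discrepancy $r=\sum_i(|u_i-u_i^*|+|w_i-w_i^*|)$ has mean $O(\sqrt{NM})$. The variable $-\ln Q(F)$ has mean $\sum q\ln(e/q)+o(M)$ and variance $O(N^2)$. By the Markov and Chebyshev inequalities, at least $\exp(\sum q\ln(e/q)-o(M))$ defect graphs have $r=O(\sqrt{NM})$.

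We repair each of them with $O(r)$ changes. First delete defects until no target is exceeded. Treat the holes of each class as one system, and the links as one more. The total deficit is $O(r)$ and is even in each system.

Take two units of deficit in one system, at vertices $i,i'$, possibly equal. Replace a defect $jj'$ of that system by $ij$ and $i'j'$. Only $O((\bar u+R)^2)=o(M)$ defects touch $i$, $i'$ or their defect neighbours, and we avoid these. For holes, order $M$ choices remain. For links with $i\in C_a^*$, there are $\frac12\sum_bU_b-U_a-O(r)$ links avoiding $C_a^*$, again of order $M$. Each has an end $j'$ outside the class of $i'$, so the replacement is allowed.

Iterating removes all deficits. A repaired graph has at most $N^{O(\sqrt{NM})}=e^{o(M)}$ preimages. ∎

From now on, every graph is equipped with a partition $\mathcal C$ minimizing $m$.

**Lemma 5.** If $K\to\infty$, then w.h.p. $m\le m_0:=C(N^2e^{-cK}+NR)$ for suitable constants $C,c>0$.

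*Proof.* Let $P$ count induced two-edge paths, so that $3n_\triangle+P=\sum_i\binom{d_i}2$. We first show that

$$m=O(P/N+NR). \tag{8}$$

The argument is a version of pivoting in correlation clustering [9]. Let $V_v$ be the closed neighbourhood of $v$, and put $e_v=\sum_{j\in V_v}|V_j\oplus V_v|$, where $\oplus$ is symmetric difference. Then $\sum_ve_v=4P$. Moreover, $e_v$ bounds the number of edges missing inside $V_v$ plus the number leaving it.

Choose $v_1,\dots,v_k$ successively. The union $B$ of the previously chosen neighbourhoods misses at least $D/2$ vertices. By averaging, some $v_j\notin B$ satisfies

$$e_{v_j}+N|V_{v_j}\cap B|\le\frac2D\Big(4P+N\sum_{l<j}e_{v_l}\Big)=O(P/N),$$

where the last step is inductive. Hence all but $O(R+P/N^2)$ vertices lie in exactly one $V_{v_j}$. Put these in the corresponding classes and place the others arbitrarily. This proves (8).

Every induced two-edge path contains a defect, so a cold graph from Lemma 4 has $P=O(N^{5/2})$. For $\mu=\infty$, (8) now finishes the proof. For finite $\mu$, the weight is proportional to $e^{-\mu P/3}$, so

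$$\Pr(m=j)\le k^N(eN^2/j)^j\exp(-c_1Kj+C_1KNR).$$

For suitable $C,c$ and $j>m_0$, this is at most $k^Ne^{-c_1Kj/4}$. The sum over such $j$ tends to zero. ∎

*Proof of Theorem 1.* Lemma 5 and (5) give the first assertion. Since $\|F\|\le\sqrt{2m}=o(N)$, Weyl's inequality gives the eigenvalues.

Suppose next that $K\ge\ln^2N$, so that $m_0=O(NR)$. The function $f(D-4f)$ increases on $[0,D/8]$, and $f_i\ge|\delta_i|$. Thus, when $m\le m_0$, (7) gives

$$n_\triangle\le T_0-\tfrac D4\Phi(\mathcal C)+O(NR^2).$$

By (6), a cold graph from Lemma 4 has $n_\triangle\ge T_0-\frac D4\Phi^*-O(NR^2)$. This proves (2), because $T_0=\frac13\sum_i\binom{d_i}2+o(N^{5/2})$ by (1).

Only $e^{O(NR\ln N)}$ graphs have $m\le m_0$. Hence w.h.p.

$$\Phi(\mathcal C)-\Phi^*=O(R^2+NR\ln N/K)=o(N^{3/2}),$$

and Lemma 2 applies. In the remaining range, $K<\ln^2N$ and $K-\ln N\to\infty$, the same conclusion follows from Lemma 6 below. ∎

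---

To obtain the spectrum we need the logarithm of the partition function to accuracy $o(M)$. Assume the hot or cold regime of Theorem 2, and restrict to $m\le m_0$. Then $L=O(m_0/N)$ and $\mu m_0/N\to0$. Define

$$\Gamma=\frac K4-\frac12\ln\frac1\theta,\qquad \mathcal F=\sum q_{ij}\ln\frac{e\theta}{q_{ij}} .$$

Thus $\Gamma=0$ in the hot regime and $\Gamma=(K-\ln N)/4\to\infty$ in the cold one. Also $\mathcal F=O(M)$, since $\sum q^2=O(\theta M)$.

The graphs of Lemma 4 have $m=\sum q+o(N)$, and in the cold case $2m=\Phi^*+O(1)$. So (6) yields

$$Z:=\sum_{\text{graphs}}e^{\mu(n_\triangle-T_0)}\ge\exp\big(\mathcal F-\Gamma\Phi^*-o(M)\big). \tag{9}$$

The main difficulty is that the vertices of $S$ carry no energy cost in (7). They must be excluded by entropy. Put

$$\varepsilon=\max\{1/K,\sqrt{\mu m_0/N}\}\to0,\qquad f_0=\varepsilon/\mu .$$

Then $D/K^2\le f_0=o(D)$ and $L=o(f_0)$. Call $i$ *light* if $f_i\le f_0$, and *medium* if $f_0<f_i\le D/8$. Let $F'$ consist of the $m'$ defects with two light ends, and put

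$$m''=m-m',\qquad X=\sum_{i\text{ light}}(f_i-|\delta_i|)\ge0 .$$

**Lemma 6.** W.h.p. $m'=O(M)$ and $m''=o(M)$, and in the cold regime $\Phi(\mathcal C)-\Phi^*+X=o(M)$. For any set $\mathcal E$ of pairs $(\mathcal C,F')$,

$$\Pr\big((\mathcal C,F')\in\mathcal E\big)\le o(1)+e^{-\mathcal F+o(M)}\max_{\mathcal C}\sum_{F'}\theta^{|F'|}. \tag{10}$$

The sum runs over those $(\mathcal C,F')\in\mathcal E$ that arise from graphs obeying these bounds.

*Proof.* Let $\ell_1$ count the defects with exactly one light end, and let $\ell_2=\sum_{i\text{ medium}}f_i$. By (7),

$$\mu(n_\triangle-T_0)\le-\tfrac K4\sum_{i\text{ light}}f_i-\tfrac K8\ell_2+o(\hat m).$$

The light sum equals $2m'+\ell_1$. It also equals $\Phi+X-\sum_{i\text{ not light}}|\delta_i|$, and

$$\Gamma\sum_{i\text{ not light}}|\delta_i|=O\big(KL(\ell_2/f_0+|S|)\big)=o(K\ell_2)+o(m).$$

Splitting $K/4=\Gamma+\frac12\ln\theta^{-1}$, we get

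$$\mu(n_\triangle-T_0)\le m'\ln\theta-\Gamma(\Phi+X)-\tfrac12\ell_1\ln\theta^{-1}-\tfrac K9\ell_2+o(\hat m).$$

Fix $\mathcal C$, all the $f_i$, and $\ell_1$. There are $e^{O(N\ln N)}=e^{o(M)}$ choices of these data. The number of choices of $F\setminus F'$ is at most

$$\prod_{i\text{ not light}}\binom N{f_i}\le(ekK^2)^{\ell_2}\,(8ek)^{\sum_{i\in S}f_i}.$$

Both $m''$ and $\sum_{i\in S}f_i$ are at most $\ell_1+\ell_2+|S|^2$, and $|S|^2=O(m\,m_0/N^2)$. Choose $\omega\to\infty$ with $\omega=o(\min\{\ln\theta^{-1},K,N^2/m_0\})$. The total weight of the graphs with the given data and a given $F'$ is then at most

$$\theta^{m'}\exp\big(-\Gamma(\Phi+X)-\omega m''+o(m'+M)\big). \tag{11}$$

The sum of $\theta^{m'}$ over all $F'$ of size $m'$ is at most $(eM/m')^{m'}$. Comparison with (9) shows that w.h.p. each of $m'$, $\omega m''$ and $\Gamma(\Phi-\Phi^*+X)$ is $O(M)$. This gives the stated bounds. Dividing (11) by (9) and summing gives (10). ∎

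We can now pass to independent defects. In the cold regime set $Q_{\mathcal C}=Q$. In the hot regime let $Q_{\mathcal C}$ have independent defects relative to $\mathcal C$, with probability $q^0_{ij}=\theta\sqrt{k-1}$ inside classes and $q^0_{ij}=\theta/\sqrt{k-1}$ between them. Only partitions with $n_a=(1+o(1))D$ need be considered.

**Lemma 7.** Fix $c>0$ and events $\mathcal E_{\mathcal C}$ with $Q_{\mathcal C}(\mathcal E_{\mathcal C})\le e^{-cM}$. W.h.p. one can delete $o(M)$ defects from $F$ to obtain a signed graph $F^\circ\notin\mathcal E_{\mathcal C}$.

*Proof.* For either product law, whose probabilities we momentarily call $q$, we have

$$\sum_{F^\circ\in\mathcal E_{\mathcal C}}\prod_{ij\in F^\circ}q_{ij}\le\frac{Q_{\mathcal C}(\mathcal E_{\mathcal C})}{\prod(1-q_{ij})}\le\exp\Big(\sum q-cM+o(M)\Big). \tag{12}$$

*Hot regime.* Take $F^\circ=F'$. By (5) and Lemma 6, its numbers of holes and links differ by $o(M)$. Thus $\theta^{|F'|}=e^{o(M)}\prod_{F'}q^0_{ij}$.

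The ratios $u_i^*/\bar u$ and $w_i^*/\bar u$ tend to one in mean square over $i$. Hence $q_{ij}/q^0_{ij}\to1$ in mean square on $\mathcal C^*$, and

$$\mathcal F=\sum q^0\ln(e\theta/q^0)+o(M)=\sum q^0+o(M).$$

The logarithms cancel because holes and links each have expected number $(\frac12+o(1))Nu_0$. The same value of $\sum q^0$ holds for $\mathcal C$ up to $o(M)$. Now (10) and (12) prove the claim.

*Cold regime.* By Lemmas 2 and 6, $\mathcal C$ and $\mathcal C^*$ differ at $o(N)$ vertices, and their class sizes differ by $o(\sqrt N)$. Therefore $\sum_i|\delta_i-\delta_i^*|=o(M)$. Also $\sum_i(f_i-|\delta_i|)\le X+2m''=o(M)$. So the hole and link degrees of $F'$ are within $o(M)$ of the targets in $\ell^1$.

Delete from $F'$ all defects at the misplaced vertices. They number $o(M)$, by Cauchy–Schwarz and (1). Then delete further defects, by a fixed rule, until no target is exceeded. Call the result $F^\circ$, with degrees $u_i^\circ,w_i^\circ$. In all, $o(M)$ defects were deleted. Summing over the deleted set in (10) costs a factor $\sum_{j\le o(M)}M^j/j!=e^{o(M)}$.

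We can write $q_{ij}/\theta=x_ix_j$ for holes and $q_{ij}/\theta=x_i'x_j'$ for links. Here $x_i,x_i'=O(f_i^*/\sqrt N)$, with $f_i^*=u_i^*+w_i^*$. The deficits $g_i=f_i^*-u_i^\circ-w_i^\circ$ lie in $[0,f_i^*]$ and sum to $o(M)$. Using $\ln x\le\sqrt x$, we obtain

$$\sum_{ij\in F^\circ}\ln\frac{q_{ij}}\theta\ge\sum_i\big(w_i^*\ln x_i+u_i^*\ln x_i'\big)-C\sum_ig_i\big(f_i^*/\sqrt N\big)^{1/2},$$

with $0\ln0=0$. The last sum is $o(M)$ by Cauchy–Schwarz, since $\sum_if_i^{*2}=O(N^2)$. The first sum on the right is $\sum q\ln(q/\theta)+o(M)$, by the formulas for $\mathbb E_Qu_i$ and $\mathbb E_Qw_i$. With (12), this gives

$$\sum_{F^\circ\in\mathcal E_{\mathcal C}}\theta^{|F^\circ|}\le e^{\mathcal F-cM+o(M)},$$

and (10) finishes the proof. ∎

---

What remains is a random matrix problem. We use two published results.

The first is Theorem 3.4 of [10]. Consider symmetric matrices with independent centred entries, whose absolute values tend to zero uniformly. Suppose that $N$ times the variance profile is uniformly bounded and converges in $L^1$ to a kernel $\Sigma$. Then the spectral distribution converges to the law with Stieltjes transform $\int g(x)\,dx$, where

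$$1/g(x)=z-\int\Sigma(x,x')g(x')\,dx',\qquad\operatorname{Im}g<0<\operatorname{Im}z .$$

The second is Talagrand's inequality, as applied to spectra in [11]. A convex $\Lambda$-Lipschitz function of independent Bernoulli variables deviates from its median by $\eta$ with probability at most $4e^{-\eta^2/(4\Lambda^2)}$.

*Proof of Theorem 2.* **The product laws.** Normalize $F$ by $\sqrt{2u_0}$ in the hot regime and by $\sqrt\sigma$ in the cold one. By the Hoffman–Wielandt inequality, a change of $F$ with squared Frobenius norm $o(M)$ does not affect the limiting spectrum. In particular, we may centre the entries.

In the hot regime the limiting kernel has all row integrals equal to one. This gives the semicircle.

In the cold regime, order the vertices by degree. Lemmas 1 and 2 give the limiting kernel $\kappa_{\alpha\beta}\,y(\xi)y(\xi')$ on $I_\alpha\times I_\beta$, with respect to $\gamma$. To make it bounded, erase the rows and columns with $|\xi_i|>b$. By the rank inequality, the spectral distribution function changes by at most $2\gamma(|\xi|>b)+o(1)$.

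The result of [10] now yields (3), with $y$ replaced by $y\mathbf 1_{|\xi|\le b}$. Since $\sum_\beta\kappa_{\alpha\beta}Y_\beta=1$, we have $|h_\alpha|\le1/\operatorname{Im}z$. By dominated convergence, every limit point as $b\to\infty$ solves (3), and the equation forces $\operatorname{Im}h_\alpha<0$.

Uniqueness follows from a standard argument (compare [12]). Let $h,h'$ be two solutions, and put $g=1/(z-yh_\beta)$ and $g'=1/(z-yh'_\beta)$ on $I_\beta$. Then

$$|\operatorname{Im}h_\alpha|>\sum_\beta\kappa_{\alpha\beta}|\operatorname{Im}h_\beta|\int_{I_\beta}y^2|g|^2d\gamma,\qquad h_\alpha-h'_\alpha=\sum_\beta\kappa_{\alpha\beta}(h_\beta-h'_\beta)\int_{I_\beta}y^2gg'\,d\gamma,$$

and the inequality also holds for $h'$. If $\max_\alpha|h_\alpha-h'_\alpha|/\sqrt{\operatorname{Im}h_\alpha\operatorname{Im}h'_\alpha}$ were positive, Cauchy–Schwarz would make it strictly smaller than itself. Thus $h=h'$.

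**The central zone.** For convex 1-Lipschitz $\psi$, the average of $\psi$ over the normalized eigenvalues is a convex function of the defect indicators. Its Lipschitz constant is $O(M^{-1/2})$. Weak convergence can be tested on tent functions, each a linear combination of three such $\psi$. So under $Q_{\mathcal C}$, any fixed deviation from the limiting law has probability at most $e^{-cM}$.

Lemma 7 transfers the convergence to $F^\circ$, and Hoffman–Wielandt transfers it to $F$. Finally $A=F+(A_0+I)-I$, where $A_0+I$ has rank $k$. This proves both limiting laws.

**The second zone.** Let $E_{ab}$ be the number of links between $C_a$ and $C_b$. Chernoff's bound and Lemma 7 give, w.h.p.,

$$E_{ab}=(1+o(1))\frac{Du_0}{k-1}\ \ \text{(hot)},\qquad E_{ab}=(t_at_b+o(1))N\sigma\ \ \text{(cold)}.$$

Compress $A+I$ to the span of the normalized class indicators. The resulting $k\times k$ matrix has off-diagonal entries $E_{ab}/\sqrt{n_an_b}$ and diagonal entries

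$$D+\frac1{n_a}\Big(\sigma\sum_{i\in C_a}\xi_i-\sum_{b\ne a}E_{ab}\Big).$$

In the hot regime it is $DI+\frac{u_0}{k-1}(J-kI)+o(u_0)$, where $J$ is the all-ones matrix. In the cold regime the mean of $\xi_i$ on $C_a$ tends to $s_a+k(Y_a^+-Y_a^-)$, so the matrix is $DI+\sigma\Omega+o(\sigma)$.

The complementary diagonal block has norm at most $\|F\|=o(N)$. The block coupling the two has squared norm at most

$$\frac2D\sum_if_i^2\le\frac4D(mf_0+m''N)=o(M).$$

The two diagonal blocks are separated by a spectral gap of order $N$. By the quadratic residual bound [13], eigenvalues move by at most the squared coupling norm divided by the gap. This is $o(M/N)$, which proves the stated positions.

**The peak.** Write the system in (3) as $h=\Psi(z,h)$. If $\operatorname{Im}z\ge0$ and $\operatorname{Im}h_\beta\le-c$, then $|z-yh_\beta|\ge cy$. Hence $\Psi$ and $\partial_h\Psi$ are continuous there, including at $z=0$.

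At $z=0$, the substitution $h=-iv$ gives $v_\alpha=\sum_\beta\kappa_{\alpha\beta}/(2kv_\beta)$. This is solved by

$$v_{(a,-)}=(2kY_a^-)^{-1/2},\qquad v_{(a,+)}=\frac{t_a}{Y_a^+}\sqrt{\frac{k-1}{2k}} .$$

The Jacobian of $h-\Psi$ at this point is similar to $I+[\kappa_{\alpha\beta}/(2kv_\alpha v_\beta)]$. Its eigenvalues are $2$ and $1-1/(k-1)$, so it is invertible. The implicit function theorem gives a continuous solution near $z=0$ in the closed upper half-plane. By uniqueness, it is the solution of (3).

Thus $\mathcal G$ extends continuously to small real $\lambda\ne0$, and $\rho$ has no atom at zero because $\eta\,\mathcal G(i\eta)\to0$. On each cell the Gaussian density is $\varphi(s_a)+O(y)$, so

$$\int_{I_a^\pm}\frac{d\gamma}{\lambda-yh_\alpha}=-\frac{\varphi(s_a)}{h_\alpha}\ln\frac1{|\lambda|}+O(1).$$

Since $h_\alpha\to-iv_\alpha$, the formula $\rho=-\pi^{-1}\operatorname{Im}\mathcal G$ gives (4). ∎

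Equations of type (3) are familiar for graphs with prescribed expected degrees [14]. A logarithmic peak was found by Metz and Silva [15] for an imposed exponential degree distribution. In the present model the network degrees are almost equal, and the heterogeneous profile is selected by the Gibbs measure through sorting. The non-semicircular shape was attributed in [2] to inter-clique connections. System (3) shows that links supply half of the limiting measure and holes inside the cliques supply the other half. Both contribute to the peak.

---

In this Letter we proved the decay of the quenched ER network for integer $1/p\ge4$ and determined the composition and sizes of its cliques above $\mu_*$. We also computed both spectral zones on the two sides of this threshold. The second zone has width of order $\sqrt N$ in the cold regime, and the central zone has the explicit peak (4).

Several questions remain open. We have not located the first transition, at $\mu$ of order $1/N$. We have not treated the window $K-\ln N=O(1)$, or the fine spectrum when $\mu R$ does not tend to zero. For $k=2,3$ the balance condition of Lemma 1 fails, so a different profile is needed. Non-integer $1/p$ also calls for a different description, since even regular ground states then contain the complement of a triangle-free graph as a component [6].

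Our theorems concern equilibrium as $N\to\infty$, whereas rewiring can remain trapped in long-lived states [4]. Identifying (4) with the triangular histograms of finite simulations is therefore an interpretation rather than a proved statement.
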